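\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\sid}{\sigma_{\mathrm{d}}}
\newcommand{\hfi}{\widehat{\phi}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cvP}{\stackrel{P}{\longrightarrow}}
\newcommand{\cvd}{\stackrel{\mathrm{dist.}}{\longrightarrow}}

\newtheorem{Th}{Theorem}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}

\title[A matrix under perturbation: a short proof]{A short proof of the perturbative expansion of the empirical spectral distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

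\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Benaych-Georges, Enriquez and Micha\"il on the spectrum of a large diagonal matrix under a small random perturbation with a variance profile. The perturbative, critical and semi-perturbative regimes all follow from one inequality, obtained by expanding the trace of the test function itself. Four moments and five derivatives suffice, instead of eight and six. For the finest of the four convergences, we identify the exact condition needed on the profile. It follows from the rate hypothesis as the original proof uses it, and an example shows that the printed form of that hypothesis is too weak.
\end{abstract}

\maketitle

\section{Introduction}

Perturbation theory describes how the spectrum of an operator moves when a small operator is added to it (see \cite{Kato}). For a large matrix, the expansion of an individual eigenvalue is only useful while the perturbation is small compared to the gaps in the spectrum. Smooth averages over all eigenvalues can be expanded well beyond that point, and they are the subject of this text.

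Let $D_n$ be a real diagonal $n\times n$ matrix, let $X_n$ be a Hermitian matrix with independent centered entries of order $n^{-1/2}$, and let $\eps_n\to0$. Write $\mu_n$ and $\mu_n^\eps$ for the empirical spectral distributions of $D_n$ and of
$$D_n^\eps\;:=\;D_n+\eps_nX_n.$$
Benaych-Georges, Enriquez and Micha\"il \cite[Th.~1]{BEM} found a deterministic linear form $\ud F:\phi\mapsto-\int\phi'F$ and a Gaussian one $\ud Z$ such that, on smooth test functions,
\begin{align*}
\mu_n^\eps-\mu_n&\;\approx\;\frac{\eps_n}{n}\,\ud Z&&\text{if }\ \eps_n\ll n^{-1},\\
\mu_n^\eps-\mu_n&\;\approx\;\frac{\eps_n}{n}\,(c\,\ud F+\ud Z)&&\text{if }\ \eps_n\sim c/n,\\
\mu_n^\eps-\mu_n&\;\approx\;\eps_n^2\,\ud F&&\text{if }\ n^{-1}\ll\eps_n\ll1,\\
\mu_n^\eps-\mu_n&\;\approx\;\eps_n^2\,\ud F+\frac{\eps_n}{n}\,\ud Z&&\text{if }\ n^{-1}\ll\eps_n\ll n^{-1/3}.
\end{align*}
We derive the four statements from a single inequality, valid for every $n$ and every $\eps_n$ (Proposition \ref{prop:main}). The tools are Fourier inversion, Duhamel's formula, the Cauchy--Schwarz inequality and the central limit theorem for independent variables.

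One point of the original statement has to be corrected. The fourth line requires the parameters of the model to converge fast enough. In \cite{BEM}, this rate is imposed at the grid points $i/n$, but is used between them as well. With the hypothesis at the grid points alone, the fourth line can fail (Section \ref{sec:rough}). We prove it under the hypothesis as it is used, and in fact under a condition which is also necessary. The first three lines need no rate at all.

The only earlier proof we know of is that of \cite{BEM}, which was preceded by a study of the limiting density for Gaussian noise \cite{BE}. It expands the resolvent, and then passes to smooth functions by means of the Helffer--Sj\"ostrand formula, two results of Shcherbina and Tirozzi \cite{ST1,ST2} and a density lemma in Sobolev spaces. We keep from it the order of the expansion, the role of each term, and the symmetry argument which identifies $F$. Our proof differs in that the whole second stage disappears, as does the eighth moment computation for the remainder. The Taylor formula that allows this is classical in operator theory. Its coefficients are computed by the Fourier method in \cite[Sect.~3]{Hansen} (see also \cite{vS,Skripka}), and remainder bounds sharper than ours are proved in \cite{Peller,PSS}. Fourier inversion and Duhamel's formula were also used for linear statistics of random matrices by Lytova and Pastur \cite{LP}. None of these results is invoked below, since the case we need takes a few lines to prove.

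Section \ref{sec:MR} contains the theorem and Section \ref{sec:ex} two examples about the rate of convergence. The proof is outlined in Section \ref{sec:strategy} and given in full in Section \ref{sec:proof}.

{\bf Notations.} We write $a_n\ll b_n$ when $a_n/b_n\to0$ and $a_n\sim b_n$ when $a_n/b_n\to1$. The arrow $\cvP$ denotes convergence in probability, and $\cvd$ denotes convergence in distribution, jointly for any finite family of test functions. These may be complex valued. Statements of \cite{BEM} are numbered as in its arXiv version.

\section{Main result}\label{sec:MR}

\subsection{Definition of the model and assumptions}
Let $D_n=\operatorname{diag}(\lam_n(1),\dots,\lam_n(n))$ be real and deterministic, let $X_n=n^{-1/2}[x^n_{i,j}]_{1\le i,j\le n}$ be random and Hermitian, and let $\eps_n>0$. Thus
$$\mu_n(\phi)=\frac1n\Tr\phi(D_n),\qquad\mu_n^\eps(\phi)=\frac1n\Tr\phi(D_n+\eps_nX_n).$$
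Put $\si_n^2(i,j):=\E|x^n_{i,j}|^2$ and, for $x,y\in[0,1]$,
$$f_n(x):=\lam_n(\lfloor nx\rfloor),\qquad v_n(x,y):=\si_n^2(\lfloor nx\rfloor,\lfloor ny\rfloor),$$
where the index $0$ is read as $n$. Our hypotheses are:
\begin{enumerate}
\item[(a)] the variables $x^n_{i,j}$, $i\le j$, are independent and centered, and $\E|x^n_{i,j}|^4\le M$ for a constant $M$;
\item[(b)] for some real functions $f,\sid,\si$ and almost all $x,y\in[0,1]$,
$$f_n(x)\to f(x),\qquad v_n(x,x)\to\sid(x)^2,\qquad v_n(x,y)\to\si^2(x,y);$$
\item[(c)] the image under $f$ of the Lebesgue measure of $[0,1]$ has a density $\rho$;
\item[(d)] $\si^2(x,y)=\tau(f(x),f(y))$ for $x\ne y$, with $\tau$ symmetric and measurable on $\R^2$;
\item[(e)] for some $r_0,\alpha,L>0$ and almost every $s\in\R$,
$$|\tau(s,t)\rho(t)-\tau(s,s)\rho(s)|\le L|t-s|^\alpha\qquad\text{whenever }|t-s|\le r_0.$$
\end{enumerate}
All of them are implied by the hypotheses of \cite{BEM}, which also ask for eight moments, a bounded $f$, bounded eigenvalues $\lam_n(i)$, and a rate of convergence in (b), discussed in Remark \ref{rmq:rate}. We measure this rate by
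$$\delta_n\;:=\;\|f_n-f\|_{L^1([0,1])}+\|v_n-\si^2\|_{L^1([0,1]^2)}.$$

\subsection{Main result}
The limits involve the function
$$F(s):=-\rho(s)\operatorname{p.v.}\!\int_\R\frac{\tau(s,t)\rho(t)}{s-t}\,\ud t$$
and the centered Gaussian field $(Z_\phi)$ characterized by
$$\E Z_\phi Z_\psi=\int_0^1\sid(x)^2\phi'(f(x))\psi'(f(x))\,\ud x,\qquad\overline{Z_\phi}=Z_{\overline\phi}.$$
To a test function $\phi$ we also attach the symmetric kernel
\begin{equation}\label{eq:K}
K(s,t):=\frac12\int_0^1\phi''(rs+(1-r)t)\,\ud r,\qquad\text{equal to }\ \frac{\phi'(s)-\phi'(t)}{2(s-t)}\ \text{ if }s\ne t,
\end{equation}
and the numbers
\begin{align*}
B_n(\phi)&:=\frac1{n^2}\sum_{i,j}\si_n^2(i,j)K(\lam_n(i),\lam_n(j)),\\
B(\phi)&:=\iint_{[0,1]^2}\si^2(x,y)K(f(x),f(y))\,\ud x\,\ud y.
\end{align*}

\begin{Th}\label{th}
Assume {\rm(a)--(e)} and let $\phi$ be of class $\Cc^5$ with compact support.

\noindent$\bullet$ {\bf Perturbative regime:} for $\eps_n\ll n^{-1}$,
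\begin{equation}\label{eq:1}
n\eps_n^{-1}(\mu_n^\eps-\mu_n)(\phi)\;\cvd\;Z_\phi.
\end{equation}
$\bullet$ {\bf Critical regime:} for $n\eps_n\to c$,
\begin{equation}\label{eq:2}
n\eps_n^{-1}(\mu_n^\eps-\mu_n)(\phi)\;\cvd\;-c\int\phi'(s)F(s)\,\ud s+Z_\phi.
\end{equation}
$\bullet$ {\bf Semi-perturbative regime:} for $n^{-1}\ll\eps_n\ll1$,
\begin{equation}\label{eq:3}
\eps_n^{-2}(\mu_n^\eps-\mu_n)(\phi)\;\cvP\;-\int\phi'(s)F(s)\,\ud s.
\end{equation}
For $n^{-1}\ll\eps_n\ll n^{-1/3}$, under the rate hypothesis $n\eps_n\delta_n\to0$,
\begin{equation}\label{eq:4}
n\eps_n^{-1}\Big((\mu_n^\eps-\mu_n)(\phi)+\eps_n^2\int\phi'(s)F(s)\,\ud s\Big)\;\cvd\;Z_\phi.
\end{equation}
In the same range and with no rate hypothesis, \eqref{eq:4} holds for a given $\phi$ if and only if
\begin{equation}\label{eq:iff}
n\eps_n\big(B_n(\phi)-B(\phi)\big)\longrightarrow0.
\end{equation}
\end{Th}

\begin{rmq}[About the rate hypothesis]\label{rmq:rate}
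The hypothesis printed in \cite{BEM} is
\begin{equation}\label{eq:grid}
\eta_n:=\max\{n\eps_n,1\}\,\sup_{i\ne j}\Big(\big|\si_n^2(i,j)-\si^2(\tfrac in,\tfrac jn)\big|+\big|\lam_n(i)-f(\tfrac in)\big|\Big)\longrightarrow0.
\end{equation}
In the proof of \cite[Claim~2]{BEM}, it is applied as if the supremum were that of
$$|v_n(x,y)-\si^2(x,y)|+|f_n(x)-f(x)|$$
over all $(x,y)$ for which $\lfloor nx\rfloor$ and $\lfloor ny\rfloor$ are distinct indices. Read in this way, it implies $n\eps_n\delta_n\to0$: the remaining points form a set of area $O(1/n)$, and all functions are bounded in the setting of \cite{BEM}. Read literally, it does not imply \eqref{eq:4}, as Section \ref{sec:rough} shows. Since \eqref{eq:iff} is necessary, Theorem \ref{th} covers every case in which \cite[Th.~1]{BEM} is true, under either reading.
\end{rmq}

\begin{rmq}[Finite $n$ centering]
If $\int\phi'F$ is replaced by $-B_n(\phi)$, then \eqref{eq:4} holds for all $\eps_n\ll n^{-1/3}$ under (a) and (b) alone, by \eqref{eq:sum} below. A variant of this kind is announced in \cite[Rem.~4]{BEM}.
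\end{rmq}

\section{Examples}\label{sec:ex}

This section concerns the literal reading of \eqref{eq:grid}. It is not used in the proof of Theorem \ref{th}.

\subsection{Profiles with bounded variation}
Suppose that $f$ has bounded variation, and that the variation of $\si^2$ in each variable is bounded uniformly in the other one. This includes Lipschitz data, and any monotone $f$ with a constant or band profile. Moving $x$, and then $y$, to the grid changes these functions by $O(1/n)$ in $L^1$. Hence $n\eps_n\delta_n\le2\eta_n+O(\eps_n)$, and \eqref{eq:grid} is enough for \eqref{eq:4}.

\subsection{Uniform measure perturbation by a matrix with a rough profile}\label{sec:rough}
Consider the Weierstrass-type function
$$u(x):=\mathbf 1_{[0,1]}(x)\sum_{k\ge0}2^{-k/4}\sin^2(2^k\pi x).$$
We have $0\le u\le7$ and $u(0)=u(1)=0$. Moreover, $u$ is H\"older continuous on $\R$, because
$$|u(x+h)-u(x)|\le\sum_{k\ge0}2^{-k/4}\min\{1,2^k\pi|h|\}=O(|h|^{1/4}).$$
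Take
$$\eps_n=n^{-1/2},\qquad\lam_n(i)=i/n,\qquad x^n_{i,j}=\pm\sqrt{u(i/n)u(j/n)},$$
with independent uniform signs for $i\le j$. Then $f(x)=x$, $\rho=\mathbf 1_{[0,1]}$, $\sid=u$ and $\si^2(x,y)=\tau(x,y)=u(x)u(y)$. All the hypotheses printed in \cite{BEM} are met. In particular $\eta_n=0$, and (e) holds since $\tau(s,t)\rho(t)=u(s)u(t)$ on $\R^2$.

Put $I:=\int u>0$ and $I_n:=\frac1n\sum_iu(i/n)$. As $\Tr X_n^2=nI_n^2$, we have $\|\eps_nX_n\|\le I_n\le7$, so the spectrum of $D_n^\eps$ lies in $[-8,8]$. Choose a smooth compactly supported $\phi$ with $\phi(s)=s^2$ on this interval. Then $K=1$ on $[0,1]^2$, and $-\int\phi'F=B(\phi)=I^2$ by Proposition \ref{prop:lim}(iii) below. The left-hand side of \eqref{eq:4} is therefore exactly
$$2\Tr(D_nX_n)+\sqrt n\,(I_n^2-I^2).$$
The first term is bounded in $L^2$. For $n=2^m$, the average of $\sin^2(2^k\pi i/n)$ over $i$ is $1/2$ if $k<m$ and $0$ otherwise, whence $I_n=(1-n^{-1/4})I$. Along these $n$, the second term is equivalent to $-2I^2n^{1/4}$, and \eqref{eq:4} fails.

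\section{Strategy of the proof}\label{sec:strategy}

We write $\phi$ as a superposition of exponentials and expand $\Tr\phi(D_n+\eps_nX_n)$ to the third order in $\eps_n$. The first order term is a sum of independent variables, which produces $Z_\phi$. The second order term is close to its mean, which produces $F$. The third order term is small because the entries are centered.

The perturbed matrix occurs only in the remainder, and there only through unitary factors. The remainder is thus bounded deterministically by a multiple of $\eps_n^4\Tr X_n^4$. Since the expansion concerns $\phi$ itself, no limit theorem has to be transferred from one class of test functions to another.

\section{Linear statistics convergence}\label{sec:proof}

From now on, $\phi$ is $\Cc^5$ with compact support, and $C$ denotes constants depending only on $\phi$ and $M$.

\subsection{Two statements}
Set
$$Z_n(\phi):=\frac1{\sqrt n}\sum_{i=1}^n\phi'(\lam_n(i))\,x^n_{i,i}.$$
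The first statement is non-asymptotic.

\begin{propo}\label{prop:main}
Under {\rm(a)}, for all $n\ge1$ and $\eps_n>0$,
\begin{equation}\label{eq:sum}
n\eps_n^{-1}(\mu_n^\eps-\mu_n)(\phi)=Z_n(\phi)+n\eps_nB_n(\phi)+E_n,\qquad\E|E_n|\le C(\eps_n+n\eps_n^3).
\end{equation}
\end{propo}

The second one gives the limits of the two explicit terms.

\begin{propo}\label{prop:lim}
Under {\rm(a)} and {\rm(b)}:
\begin{enumerate}
\item[(i)] $Z_n(\phi)\cvd Z_\phi$;
\item[(ii)] $B_n(\phi)\to B(\phi)$ and $|B_n(\phi)-B(\phi)|\le C\delta_n$;
\item[(iii)] if {\rm(c)--(e)} also hold, $F$ is defined almost everywhere and integrable, and $B(\phi)=-\int\phi'F$.
\end{enumerate}
\end{propo}

\subsection{Proof of Proposition \ref{prop:main}}
We drop the index $n$ from $D_n$, $X_n$, $x^n_{i,j}$ and $\eps_n$, and write $\lam_i:=\lam_n(i)$ and $D^t:=D+tX$. Normalize the Fourier transform so that $\phi(x)=\int\me^{\ii\xi x}\hfi(\xi)\,\ud\xi$. By Cauchy--Schwarz and Plancherel,
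\begin{equation}\label{eq:fourier}
\int(1+|\xi|)^4|\hfi(\xi)|\,\ud\xi\le\big\|(1+|\xi|)^{-1}\big\|_{L^2}\,\big\|(1+|\xi|)^5\hfi\,\big\|_{L^2}<\infty.
\end{equation}

Equip the simplex $\Delta_k:=\{s\in[0,1]^k: s_1+\dots+s_k=1\}$ with the measure $\ud s=\ud s_1\cdots\ud s_{k-1}$, of mass $1/(k-1)!$. For $\xi\in\R$ and $A$ Hermitian, let
$$W_k(\xi,A):=\int_{\Delta_k}\Tr\big(X\me^{\ii s_1\xi D}\cdots X\me^{\ii s_{k-1}\xi D}\,X\me^{\ii s_k\xi A}\big)\,\ud s,$$
so that $W_1(\xi,A)=\Tr(X\me^{\ii\xi A})$. Integrating the derivative of $r\mapsto\me^{\ii r\xi D}\me^{\ii(a-r)\xi D^t}$ over $[0,a]$ gives Duhamel's formula
$$\me^{\ii a\xi D^t}=\me^{\ii a\xi D}+\ii t\xi\int_0^a\me^{\ii r\xi D}X\me^{\ii(a-r)\xi D^t}\,\ud r.$$
Applied to the last factor of $W_k$, it yields $W_k(\xi,D^t)=W_k(\xi,D)+\ii t\xi\,W_{k+1}(\xi,D^t)$. By cyclicity of the trace, and then this identity for $k=1,2,3$,
$$\frac{\partial}{\partial t}\Tr\me^{\ii\xi D^t}=\ii\xi\,W_1(\xi,D^t)=\sum_{k=1}^3(\ii\xi)^kt^{k-1}W_k(\xi,D)+\xi^4t^3W_4(\xi,D^t).$$
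Integrate over $t\in[0,\eps]$ and against $\hfi(\xi)\,\ud\xi$, which is allowed by \eqref{eq:fourier} as $|W_k|\le n\|X\|^k$. We get
\begin{equation}\label{eq:taylor}
n(\mu_n^\eps-\mu_n)(\phi)=\eps T_1+\eps^2T_2+\eps^3T_3+R,
\end{equation}
where
$$T_k:=\frac1k\int(\ii\xi)^kW_k(\xi,D)\hfi(\xi)\,\ud\xi,\qquad R:=\int\!\!\int_0^\eps\xi^4t^3W_4(\xi,D^t)\hfi(\xi)\,\ud t\,\ud\xi.$$
Since $D$ is diagonal, writing out the trace and using Fourier inversion for $\phi^{(k)}$ gives
$$T_k=\frac1{k\,n^{k/2}}\sum_{i_1,\dots,i_k}x_{i_1,i_2}x_{i_2,i_3}\cdots x_{i_k,i_1}\int_{\Delta_k}\phi^{(k)}(s_1\lam_{i_1}+\dots+s_k\lam_{i_k})\,\ud s.$$
In other words, with deterministic coefficients $|c_{i,j,k}|\le\|\phi'''\|_\infty$,
$$T_1=Z_n(\phi),\qquad T_2=\frac1n\sum_{i,j}K(\lam_i,\lam_j)|x_{i,j}|^2,\qquad T_3=\frac1{n^{3/2}}\sum_{i,j,k}c_{i,j,k}\,x_{i,j}x_{j,k}x_{k,i}.$$

We estimate $T_2$, $T_3$ and $R$ in turn. Call $\{i,j\}$ the \emph{edge} of the entry $x_{i,j}$, loops being allowed. Two products of entries, each without a repeated edge, are orthogonal in $L^2$ unless they have the same edges: an edge occurring in only one of them contributes an independent centered factor.

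\begin{Claim}\label{cl:2}
$\E|T_2-nB_n(\phi)|\le C$.
\end{Claim}

\begin{proof}
We have $\E T_2=nB_n(\phi)$. Grouping $(i,j)$ with $(j,i)$ writes $T_2$ as a sum of at most $n^2$ independent variables, each of variance at most $Cn^{-2}$.
\end{proof}

\begin{Claim}\label{cl:3}
$\E|T_3|\le C\sqrt n$.
\end{Claim}

\begin{proof}
At most $3n^2$ triples have a repeated index, and $\E|x_{i,j}x_{j,k}x_{k,i}|\le M^{3/4}$ by H\"older's inequality. These triples contribute at most $C\sqrt n$ in $L^1$. The term of any other triple has second moment at most $Cn^{-3}$, and is orthogonal to all such terms except the six that have the same set $\{i,j,k\}$. So their sum has second moment at most $C$.
\end{proof}

\begin{Claim}\label{cl:R}
$\E|R|\le Cn\eps^4$.
\end{Claim}

\begin{proof}
We use the Cauchy--Schwarz inequality for the Hilbert--Schmidt norm $\|\cdot\|_2$ twice. For $U$ unitary, $\|XUX\|_2^2=\Tr(X^2\,UX^2U^*)\le\Tr X^4$. Hence, for $U_1,\dots,U_4$ unitary,
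$$|\Tr(XU_1XU_2XU_3XU_4)|\le\|XU_1X\|_2\,\|XU_3X\|_2\le\Tr X^4.$$
Thus $|W_4|\le\Tr X^4$ and, by \eqref{eq:fourier}, $|R|\le C\eps^4\Tr X^4$. Now
$$\E\Tr X^4=\sum_{i,k}\E\Big|\frac1n\sum_jx_{i,j}x_{j,k}\Big|^2,$$
and each product $x_{i,j}x_{j,k}$ has second moment at most $M$. A term with $i=k$ is therefore at most $M$. For $i\ne k$, the $n$ products are orthogonal, so the term is at most $M/n$. Altogether, $\E\Tr X^4\le2Mn$.
\end{proof}

Divide \eqref{eq:taylor} by $\eps$. The three claims give $\E|E_n|\le C(\eps+\sqrt n\,\eps^2+n\eps^3)$. The middle term is the geometric mean of the other two, so it can be dropped. \qed

\subsection{Proof of Proposition \ref{prop:lim}}
(i) The map $Z_n$ is linear, and real on real functions. By the Cram\'er--Wold device, it suffices to treat one real $\phi$. Then $Z_n(\phi)$ is a sum of independent centered variables whose fourth moments add up to $O(1/n)$. Its variance $\int_0^1v_n(x,x)\phi'(f_n(x))^2\,\ud x$ tends to $\E Z_\phi^2$ by (b) and dominated convergence. Lyapunov's central limit theorem concludes (or Chebyshev's inequality, if $\E Z_\phi^2=0$).

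(ii) We have $B_n(\phi)=\iint v_n(x,y)K(f_n(x),f_n(y))\,\ud x\,\ud y$. Here $0\le v_n\le\sqrt M$, and $K$ is bounded and Lipschitz by \eqref{eq:K}. This gives the inequality, and also the limit, by (b) and dominated convergence.

(iii) We symmetrize, as in the proof of \cite[Prop.~4]{BEM}. By (c) and (d), the symmetric function $w(s,t):=\tau(s,t)\rho(s)\rho(t)$ is integrable on $\R^2$, and $B(\phi)=\iint Kw$. For $r>0$, consider the integrable function
$$F_r(s):=\int_{|t-s|>r}\frac{w(s,t)}{t-s}\,\ud t.$$
As the kernel $1/(t-s)$ is odd about $s$, (e) gives, for almost every $s$ and all $0<r'<r\le r_0$,
$$|F_{r'}(s)-F_r(s)|=\Big|\int_{r'<|t-s|\le r}\frac{w(s,t)-w(s,s)}{t-s}\,\ud t\Big|\le\frac{2L}{\alpha}\,r^\alpha\rho(s).$$
So $F_r$ converges almost everywhere and in $L^1$ as $r\to0$, and its limit is $F$ by definition. Exchanging $s$ and $t$ and averaging, we find
$$-\int\phi'F_r=\iint_{|t-s|>r}\frac{\phi'(s)}{s-t}\,w(s,t)\,\ud s\,\ud t=\iint_{|t-s|>r}K(s,t)\,w(s,t)\,\ud s\,\ud t.$$
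It remains to let $r\to0$. \qed

\subsection{Proof of Theorem \ref{th}}
We combine \eqref{eq:sum} with Proposition \ref{prop:lim} and Slutsky's theorem. Note that $E_n\to0$ in $L^1$ as soon as $\eps_n\ll n^{-1/3}$.
\begin{itemize}
\item If $n\eps_n\to c\in[0,\infty)$, the right-hand side of \eqref{eq:sum} converges in distribution to $Z_\phi+cB(\phi)$. This proves \eqref{eq:1} and \eqref{eq:2}.
\item If $n^{-1}\ll\eps_n\ll1$, divide \eqref{eq:sum} by $n\eps_n$. Since $Z_n(\phi)/(n\eps_n)\cvP0$ and $\E|E_n|/(n\eps_n)\le C(n^{-1}+\eps_n^2)$, the limit in probability is $B(\phi)$. This proves \eqref{eq:3}.
\item If $n^{-1}\ll\eps_n\ll n^{-1/3}$, the left-hand side of \eqref{eq:4} is the sum of $Z_n(\phi)+E_n$, which converges in distribution to $Z_\phi$, and of the deterministic number $a_n:=n\eps_n(B_n(\phi)-B(\phi))$. So \eqref{eq:4} holds if $a_n\to0$, and in particular if $n\eps_n\delta_n\to0$. Conversely, if \eqref{eq:4} holds, then $(a_n)$ is bounded by tightness. For each limit point $a$, the variables $Z_\phi+a$ and $Z_\phi$ have the same law, whence $a=0$. \qed
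\end{itemize}

\end{document}
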